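\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\vin}[1]{#1_{\mathrm{in}}}
\newcommand{\vout}[1]{#1_{\mathrm{out}}}

\title{Planar L-Drawings of Bimodal Graphs\\ from Segment Contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Planar L-Drawings from Segment Contacts}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An L-drawing of a digraph routes every edge vertically out of its tail and,
after one bend, horizontally into its head. Angelini, Chaplick, Cornelsen, and
Da~Lozzo proved that every plane bimodal digraph without 2-cycles has a planar
L-drawing, which can be found in linear time. We give a short, self-contained
proof. Splitting each vertex into an incoming and an outgoing half produces a
plane bipartite graph, and a contact representation of this graph by horizontal
and vertical segments already contains the required drawing. The proof also
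applies to digraphs with 2-cycles, which answers a question of the same authors.
\keywords{Planar L-Drawings \and Bimodality \and Segment Contacts}
\end{abstract}

\section{Introduction}

An \emph{L-drawing} of a digraph places the vertices at points $(x(v),y(v))$,
no two on a common horizontal or vertical line. The edge $(u,v)$ consists of a
\emph{vertical part} from $u$ to the \emph{bend} $(x(u),y(v))$ and a
\emph{horizontal part} from the bend to $v$. The drawing is \emph{planar} if
two edges share nothing but common end vertices, a segment starting at a common
tail, or a segment ending at a common head; see Fig.~\ref{fig:example}c.
The model is due to Angelini et al.~\cite{ldrawings}. Its planar version was
studied by Chaplick et al.~\cite{planarL}, who proved that deciding the
existence of such a drawing is NP-complete when the embedding may be chosen.

A plane digraph is \emph{bimodal} if, around each vertex, the incoming edges are
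consecutive, and hence so are the outgoing ones. Angelini, Chaplick, Cornelsen,
and Da~Lozzo~\cite{bimodal} showed how to compute, in linear time, a planar
L-drawing of any plane bimodal digraph without 2-cycles. They triangulate the
digraph, decompose it into 4-connected components, and construct a rectangular
dual of each. A case analysis assigns the edges to the sides of their end
vertices, consistently across separating triangles. A second one routes the
edges, and surplus bends are then removed by a flow argument. We know of no other
proof. By a separate argument they handle 2-cycles when the underlying simple
graph is a planar 3-tree, and they ask about 2-cycles in general. Cornelsen and
Diatzko~\cite{pcod} later considered drawings with more bends per edge.

Our proof connects two well-known facts. First, a bimodal vertex can be split,
without creating crossings, into two adjacent vertices that carry its incoming
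and its outgoing edges. This is the usual way to test for a bimodal embedding;
see, e.g.,~\cite{kmodal}. Second, every planar bipartite graph can be
represented by contacts of horizontal and vertical segments. This goes back to
Hartman, Newman, and Ziv~\cite{hnz} and to de~Fraysseix, Ossona de~Mendez, and
Pach~\cite{fop91}, who also gave a linear-time algorithm~\cite{fop95}.

\subsubsection{Contribution.}
We observe that applying the second fact to the split graph yields a planar
L-drawing: each vertex is simply placed where its two segments touch
(Sect.~\ref{sec:main}). This proves the main theorem of~\cite{bimodal},
with the prescribed embedding and in linear time, and it removes the restriction
on 2-cycles.

So that the proof uses no black box, we also prove the second fact in the form
we need (Lemmas~\ref{lem:quad} and~\ref{lem:contact}). The proof is an induction
with a single reduction, up to symmetry. That reduction is not new. It is face
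contraction, a standard tool for quadrangulations (see, e.g.,~\cite{binary}),
and in geometric terms it is the deletion of the corner block of a
floorplan~\cite{abp,cbl}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,>=latex,font=\small,
  bl/.style={circle,draw,fill,inner sep=1.4pt},
  wh/.style={circle,draw,fill=white,inner sep=1.4pt}]
\begin{scope}
  \node (u) at (0,0) {$u$}; \node (z) at (1.2,1) {$z$};
  \node (v) at (2.4,2) {$v$};
  \draw[->] (u) to[bend left=45] (v);
  \draw[->] (v) to[bend left=45] (u);
  \draw[->] (u) -- (z); \draw[->] (z) -- (v);
  \node at (1.2,-0.8) {(a)};
\end{scope}
\begin{scope}[xshift=4cm]
  \node[wh,label=left:{$\vout{u}$}] (uo) at (0,1) {};
  \node[bl,label=below:{$\vin{u}$}] (ui) at (1.5,0) {};
  \node[wh,label=right:{$\vout{v}$}] (vo) at (3,1) {};
  \node[bl,label=above:{$\vin{v}$}] (vi) at (1.5,2) {};
  \node[bl,label=below:{$\vin{z}$}] (zi) at (1,1) {};
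  \node[wh,label=right:{$\vout{z}$}] (zo) at (1.7,1) {};
  \draw (uo)--(vi) (vo)--(ui) (uo)--(zi) (zo)--(vi);
  \draw[very thick] (uo)--(ui) (vo)--(vi) (zo)--(zi);
  \node at (1.5,-0.8) {(b)};
\end{scope}
\begin{scope}[xshift=9cm]
  \draw (0,0) rectangle (2.4,2); \draw (0,1)--(1.2,1)--(1.2,2);
  \node[bl,label=left:{$u$}] at (0,0) {};
  \node[bl,label=right:{$z$}] at (1.2,1) {};
  \node[bl,label=right:{$v$}] at (2.4,2) {};
  \node at (1.2,-0.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A plane bimodal digraph. (b) Its split graph. (c) Six segments that
represent the split graph and form a planar L-drawing of the digraph.}
\label{fig:example}
\end{figure}

\section{Preliminaries}

\subsubsection{L-Drawings.}
Digraphs have no loops and no two edges with the same tail and the same head,
as an L-drawing cannot depict these. They may have 2-cycles. A \emph{plane}
graph comes with an embedding, which fixes the clockwise order of the edges
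around each vertex (its \emph{rotation}), the faces, and the outer face.
A planar L-drawing of a plane digraph must have this embedding.

The edges at a vertex $v$ leave it in one of four directions, called
\emph{ports}. Overlapping edges are ordered as in~\cite{bimodal}, namely in the
way that allows them to be pulled apart without crossings. That is, looking from
$v$ along a port, the clockwise order lists the edges that turn left, from the
nearest bend to the farthest, and then those that turn right, from the farthest
bend to the nearest.

\subsubsection{Contact Systems.}
A \emph{contact system} is a finite set of horizontal and vertical segments, no
two on a common line, in which every point common to two segments is an end of
at least one of them. Such a point is a \emph{contact}.

A contact system \emph{represents} the plane graph obtained by shortening all
segments slightly, bridging each former contact by a short edge, and contracting
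each segment to a vertex. Thus the rotation at a vertex is the order in which a
clockwise tour closely around its segment meets the contacts. The faces
correspond to the regions into which the segments divide the plane, with the
unbounded region as the outer face. Deleting a segment deletes the corresponding
vertex from this plane graph.

We color bipartite graphs black and white. Black vertices will always be
represented by horizontal segments and white vertices by vertical ones.

\subsubsection{Quadrangulations.}
A \emph{quadrangulation} is a simple plane bipartite graph in which every face,
including the outer one, is bounded by a 4-cycle. We use a routine augmentation.

\begin{lemma}\label{lem:quad}
Every nonempty simple plane bipartite graph $B$ without isolated vertices can be
extended in linear time to a quadrangulation that contains $B$ as an induced
plane subgraph.
\end{lemma}
\begin{proof}
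Put a new black vertex into each face, and join it to one white vertex in each
connected component of the boundary of that face. The graph is now simple,
bipartite, and connected, and it has at least three vertices. Hence each face is
bounded by a closed walk $z_1,\dots,z_{2k}$ with $k\ge2$, possibly with repeated
vertices. In each face, draw a new cycle $z'_1,\dots,z'_{2k}$ alongside this
walk, join $z'_i$ to $z_i$, and give it the color opposite to that of $z_i$. On
the other side of the new cycle, add a vertex adjacent to
$z'_2,z'_4,\dots,z'_{2k}$. The result is simple and bipartite, it has linear
size, and all its faces are bounded by 4-cycles. Every new edge has a new end
vertex.\qed
\end{proof}

\section{Planar L-Drawings of Bimodal Graphs}

We first derive the theorem from the fact that every quadrangulation is
represented by a contact system, which can be computed in linear time. This fact
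is then proved as Lemma~\ref{lem:contact} in Sect.~\ref{sec:contact}.

\subsection{Bimodal Graphs with or without 2-Cycles}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a plane bimodal digraph, possibly with 2-cycles. Then $G$ has a
planar L-drawing, and one can be computed in linear time.
\end{theorem}
\begin{proof}
Split each vertex $v$ into a white vertex $\vout{v}$, which takes the outgoing
edges, and a black vertex $\vin{v}$, which takes the incoming edges, and join
the two by an edge. We do so even if $v$ lacks incoming or outgoing edges. By
bimodality, the split can be drawn without crossings in a small disk around~$v$.
An edge $(u,v)$ becomes the edge $\vout{u}\vin{v}$. The resulting undirected
plane graph $B$ is therefore bipartite and simple, also in the presence of
2-cycles, and it has no isolated vertices. Contracting all edges
$\vout{v}\vin{v}$ gives back $G$ with its embedding.

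Extend $B$ to a quadrangulation by Lemma~\ref{lem:quad}, represent it by a
contact system using Lemma~\ref{lem:contact}, and delete the segments of the
added vertices. What remains represents $B$. Let $V_v$ be the vertical segment of
$\vout{v}$ and $H_v$ the horizontal segment of $\vin{v}$.
\emph{Place $v$ at the contact of $V_v$ and $H_v$.}
All this takes linear time. No two segments are collinear, so the vertices get
distinct x- and y-coordinates and we have an L-drawing. The bend of an edge
$(u,v)$ is the contact of $V_u$ and $H_v$. Hence its vertical part lies in $V_u$
and its horizontal part lies in~$H_v$.

\paragraph{Planarity.}
Two vertical parts can meet only if the edges have the same tail, and then they
share just this tail or a segment starting at it. The same holds for horizontal
parts and heads. Suppose that the vertical part of $(u,v)$ meets the horizontal
part of another edge $(u',v')$, necessarily in the point $q=(x(u),y(v'))$. Then
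$q$ is an end of $V_u$ or of $H_{v'}$; by symmetry, say of $V_u$. So $q$ is also
an end of the vertical part of $(u,v)$, which means that $y(v')=y(u)$ or
$y(v')=y(v)$. In the first case, $q$ is the common end vertex $u=v'$. In the
second, $v=v'$ and $q$ lies in the overlap of the two horizontal parts. Both are
allowed.

\paragraph{Embedding.}
Make a clockwise tour closely around $V_v\cup H_v$. Starting next to $v$, it
goes once around $V_v$ and then once around $H_v$. It therefore meets the
contacts with other segments in the order obtained by contracting
$\vout{v}\vin{v}$ in $B$, which is the rotation of $v$ in $G$. These contacts are
exactly the bends of the edges at $v$.

The set $V_v\cup H_v$ consists of straight arms emanating from $v$. The tour
follows each arm outward on its left side, around its tip, and back on its right
side. An edge that bends in the interior of an arm turns to the side on which
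the tour meets its contact. An edge that bends at the tip has the farthest bend
at its port, so it comes between the other left-turning and right-turning edges,
whichever way it turns. Thus the tour also lists the edges in the rotation of $v$
in the L-drawing.

Finally, the L-drawing is the union of the segments with their dangling ends cut
off, so it divides the plane into the same regions. In both the L-drawing and
the contact system, the face between two consecutive edges at $v$ is the region
that the tour traverses between their contacts. Hence the faces, and in
particular the outer face, are the prescribed ones.\qed
\end{proof}

Replacing the coordinates by their ranks puts the drawing on the $n\times n$
grid, where $n$ is the number of vertices. As upward-planar embeddings are
bimodal, we also recover the following consequence from~\cite{bimodal}.

\begin{corollary}
All upward-plane digraphs have planar L-drawings.
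\end{corollary}

\subsection{Contact Systems for Quadrangulations}\label{sec:contact}

In this subsection, a vertex and its segment have the same name.

\begin{lemma}\label{lem:contact}
Let $Q$ be a quadrangulation with outer cycle $s,\ell,t,r$ in clockwise order,
where $s$ is black. Then $Q$ is represented by a contact system in which
$s,\ell,t,r$ are the bottom, left, top, and right side of a rectangle that
contains all other segments. Such a system can be computed in linear time.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. If $Q$ is a 4-cycle, take the sides
of a unit square. Otherwise, let $f$ be the inner face at the edge $s\ell$, and
let $s,\ell,b,w$ be its boundary, so that $b$ is black and $w$ is white.

\paragraph{Contracting the Corner Face.}
Call $b$ \emph{free} if $s$ and $b$ have no common neighbor besides $\ell$ and
$w$. Call $w$ \emph{free} if $\ell$ and $w$ have no common neighbor besides $s$
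and $b$. If neither were free, there would be paths $s,w',b$ and $\ell,b',w$
with a white vertex $w'\notin\{\ell,w\}$ and a black vertex $b'\notin\{s,b\}$.
These paths would be disjoint and would join the two pairs of opposite corners of
$f$ outside $f$, contradicting planarity. Reflecting in the line $x=y$ and
swapping the colors exchanges the roles of $s,b,t$ and $\ell,w,r$. So we may
assume that $b$ is free.

No face other than $f$ contains both $s$ and $b$. Indeed, its white vertices
would be $\ell$ and $w$, so both sides of the cycle $s,\ell,b,w$ would be faces
and $Q$ would be this cycle. In particular, $b\ne t$.

Merge $b$ into $s$ across $f$, identifying the edge $b\ell$ with $s\ell$ and the
edge $bw$ with $sw$. The resulting plane bipartite graph $Q'$ is simple because
$b$ is free. By the previous paragraph, every face other than $f$ is still
bounded by a 4-cycle. Thus $Q'$ is a smaller quadrangulation with outer cycle
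$s,\ell,t,r$. Let the clockwise orders of the neighbors of $b$ and $s$ in $Q$ be
\[
  b:\ \ell,a_1,\dots,a_i,w
  \qquad\text{and}\qquad
  s:\ \ell,w,c_1,\dots,c_j ,
\]
where $i,j\ge0$. The second list ends with $r$, so $w=r$ if $j=0$. In $Q'$, the
clockwise order around $s$ is $\ell,a_1,\dots,a_i,w,c_1,\dots,c_j$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,>=latex,font=\small]
\begin{scope}
  \draw[thick] (0,0.8)--(5,0.8);
  \foreach \x/\n in {0/\ell,1/a_1,2/a_2,3/w,4/c_1,5/r}
    {\draw[thick] (\x,0.8)--(\x,1.8) node[above] {$\n$};}
  \node[below] at (2.5,0.8) {$s$};
\end{scope}
\draw[->] (5.8,1.1)--(6.8,1.1);
\begin{scope}[xshift=7.6cm]
  \fill[black!12] (0,0) rectangle (3,0.8);
  \draw[thick] (0,0)--(5,0) (0,0.8)--(3,0.8);
  \foreach \x/\n in {1/a_1,2/a_2}
    {\draw[thick] (\x,0.8)--(\x,1.8) node[above] {$\n$};}
  \foreach \x/\n in {0/\ell,3/w,4/c_1,5/r}
    {\draw[thick] (\x,0)--(\x,1.8) node[above] {$\n$};}
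  \node[above] at (1.5,0.8) {$b$};
  \node at (1.5,0.4) {$f$};
  \node[below] at (2.5,0) {$s$};
\end{scope}
\end{tikzpicture}
\caption{The bottom of the contact systems for $Q'$ (left) and $Q$ (right).}
\label{fig:step}
\end{figure}

\paragraph{Restoring the Corner Face.}
Take a contact system for $Q'$ by induction. The segments
$\ell,a_1,\dots,a_i,w,c_1,\dots,c_j$ stand on its bottom side in this order from
left to right. Keep only the part of the bottom side between $\ell$ and $w$, and
call it $b$. Draw a new bottom side $s$ one unit lower, and extend
$\ell,w,c_1,\dots,c_j$ down to it; see Fig.~\ref{fig:step}.

This is again a contact system, since $b$ ends at $\ell$ and $w$, and
$c_1,\dots,c_j$ lie to its right. The segments $b$ and $s$ have exactly the
contacts listed above, in the listed order. On each of $\ell$ and $w$, the
contact with the old bottom side has become two consecutive contacts, with $b$
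and with $s$, and between them lies a new empty rectangle, which is the face $f$.
The order of all other contacts is unchanged. Hence the system represents $Q$.

\paragraph{Running Time.}
Unrolling the induction, the horizontal segments lie at consecutive integer
heights: first $s$, then the inner black vertices in the order of their removal,
then $t$. Likewise, the vertical segments from left to right are $\ell$, the
inner white vertices in the order of their removal, and $r$. Each segment extends
between its two extreme neighbors. So it suffices to find the order of removal.

Store the rotations as doubly linked lists, maintain the degrees, and keep all
neighbors of $s$ and of $\ell$ marked. Each of $b$ and $w$ is free if and only if
it has exactly two marked neighbors. Test the one of smaller degree; if it is not
free, then the other one is. The test, the merge, and the marking of new neighbors
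thus take time proportional to the current degree of the removed vertex. Only the
degrees of $s$ and $\ell$ ever increase, and these two vertices are never
removed. The total time is therefore linear in the size of $Q$.\qed
\end{proof}

\section{Open Problems}

A planar L-drawing permits \emph{4-modal} vertices, around which the edge
direction changes four times. The horizontal and the vertical segment of such a
vertex must cross, so our reduction does not apply to it. In particular, it does
not settle the following questions from~\cite{bimodal}.
\begin{itemize}
\item How hard is it to decide whether a plane digraph with 4-modal vertices has
  a planar L-drawing with its given embedding?
\item Is there an efficient test when that embedding is outerplanar?
\end{itemize}

\end{document}
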